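# Kähler and hyperkähler structures on extended moduli spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeffrey and Huebschmann obtained the moduli space of flat connections on a Riemann surface as a symplectic quotient of a finite-dimensional "extended moduli space". We show that the metrics can also be obtained in this way. First, Jeffrey's form is Kähler on the whole region ‖ad Λ‖ < 2π, and its reductions carry the Narasimhan–Seshadri and Mehta–Seshadri Kähler structures. Second, every relatively compact open subset of Hitchin's moduli space, with its singularities and its L² metric, is a hyperkähler quotient of a smooth open subset of the complexified extended moduli space.

## 1. Introduction

Let $\Sigma$ be a compact Riemann surface of genus $g\ge2$ with a point $p$. Let $K$ be a compact connected semisimple Lie group, $G$ its complexification, and $\beta$ a central element of $K$. Fix an invariant inner product $\langle\,,\rangle$ on $\mathfrak k$ and extend it bilinearly to $\mathfrak g$. A bar denotes the conjugation fixing $K$. Put $n=g\dim K$ and

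$$Y=\Big\{(h,\Lambda)\in G^{2g}\times\mathfrak g:\ \prod_{i=1}^g[h_{2i-1},h_{2i}]=\beta e^{\Lambda},\ \text{all eigenvalues of }\operatorname{ad}\Lambda\text{ have modulus}<2\pi\Big\},$$

$$X=Y\cap(K^{2g}\times\mathfrak k).$$

The exponential map is regular at these $\Lambda$, so $Y\to G^{2g}$ is a local biholomorphism. Thus $Y$ is a complex manifold of dimension $2n$, and $X$ is its real locus.

### Previous results

* Jeffrey [J1, J2] and Huebschmann [Hu1] constructed a symplectic form $\omega$ on $X$ with moment map $\Lambda$. Its reductions are the moduli spaces of flat $K$-connections. Alekseev, Malkin and Meinrenken [AMM] recast this in terms of group-valued moment maps.
* The same construction gives a holomorphic symplectic form $\Omega$ on $Y$ with $\Omega|_X=\omega$. Huebschmann [Hu2] used such spaces to construct Hitchin's moduli space in finite dimensions as a stratified holomorphic symplectic space.
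* For unitary groups, Bhosle, Biswas and Hurtubise [BBH] gave a bijection between Grassmannian compactifications of the extended moduli space and of a moduli space of framed bundles.
* The Kähler and hyperkähler $L^2$ metrics come from infinite-dimensional quotients [AB, Hi]. Donaldson [D2] constructed Kähler and hyperkähler moduli spaces for surfaces with boundary, and these are also infinite-dimensional.

To my knowledge, it was not known that $\omega$ is Kähler. Nor was Hitchin's metric known in general to be a finite-dimensional hyperkähler quotient, even locally near a singular point.

### New results

**Theorem A.** *There is a $K$-invariant complex structure on all of $X$ for which $\omega$ is a Kähler form. For every $\Lambda\in\mathfrak k$ with $\|\operatorname{ad}\Lambda\|<2\pi$, the Kähler reduction at the orbit of $\Lambda$ is the moduli space*

$$\{h\in K^{2g}:\textstyle\prod[h_{2i-1},h_{2i}]=\beta e^\Lambda\}/K_\Lambda$$

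*with its standard Kähler structure on every stratum. Here $K_\Lambda$ is the centraliser of $\Lambda$.*

The standard structure is the one given by the Hodge star on $L^2$ harmonic forms. It is the Narasimhan–Seshadri structure for $\Lambda=0$ and the Mehta–Seshadri structure otherwise. The constant $2\pi$ is optimal (Remark 3).

Let $Z\subset Y$ be the set of points $(h,0)$ for which there is an $h$-equivariant harmonic map $\widetilde\Sigma\to G/K$ sending a fixed lift of $p$ to $eK$. Then $\mathcal M=Z/K$ is the moduli space of solutions of Hitchin's equations, reducible solutions included. By [C, D1] it is also the $\beta$-twisted $G$-character variety.

**Theorem B.** *Let $U\subset\mathcal M$ be open and relatively compact, with preimage $Z_U\subset Z$. There is a $K$-invariant open set $N\subset Y$ with a real-analytic, positive definite hyperkähler structure $(\mathsf g,I_1,I_2,I_3)$, with Kähler forms $\omega_1,\omega_2,\omega_3$, such that:*

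1. *$I_3$ is the complex structure of $Y$, and $\omega_1+i\omega_2=\Omega$.*
2. *$K$ preserves the structure and has a hyperkähler moment map $\mu$ with $\mu_1+i\mu_2=\Lambda$ and $\mu^{-1}(0)=Z_U$.*
3. *On every orbit-type stratum of $\mu^{-1}(0)/K=U$, the quotient structure is Hitchin's $L^2$ hyperkähler structure.*

For example, $U$ can be the set $\{\|\Phi\|_{L^2}<c\}$ for any $c$. The structures on $X$ and $N$ depend on a coordinate disc at $p$. In Theorem B the disc must be small in terms of $U$. I do not claim that one $N$ works for all of $\mathcal M$, or that the metrics are complete.

### Method

We regard $Y$ as a space of framed logarithmic connections. The symplectic geometry of such spaces and their fibration over framed bundles are studied in [BIKS]. Theorem A follows from a positivity identity for this fibration, equation (3) below.

For Theorem B we use the twistor method of [HKLR] in Deligne's form [S2]. For logarithmic connections, Simpson [S3] found that framings and residues contribute twistor weights $0$ and $2$, whereas a hyperkähler metric requires pure weight $1$. Our main point is that, when the framing is placed at the pole, these two pieces are coupled by the regular part $B$ of a Green's function. For a small disc $B$ is positive definite. This gives both purity and positivity of the metric, also at reducible solutions.

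## 2. Logarithmic connections

Passing from $(K,\beta)$ to $(\operatorname{Ad}K,1)$ maps $Y$ by an equivariant finite covering onto a union of components of the corresponding space. The sets $X,Z$, the form $\Omega$ and the $L^2$ forms are all pulled back under this covering. We may therefore assume that $K$ is of adjoint type and $\beta=1$. For Theorem B, one pulls back the set $N$ constructed for the image of $U$ and removes $Z\setminus Z_U$, which is closed by Lemma 4.

Choose a holomorphic coordinate $z$ centred at $p$ and defined on a neighbourhood of $\Delta=\{|z|\le1\}$. Let $S=\Sigma\setminus\operatorname{int}\Delta$. Loops are based at $z=1$, which is joined to $p$ by the *ray* $0<z\le1$. Choose generators of $\pi_1(S)$ whose product of commutators is the anticlockwise unit circle.

Call $R\in\mathfrak g$ *small* if all eigenvalues of $\operatorname{ad}R$ have modulus less than $1$. Holonomy identifies $Y$ with the set of isomorphism classes of flat $G$-bundles on $S$, trivialised over $\partial S$ so that the connection restricts there to

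$$d+R\,\frac{dz}z,\qquad R\text{ small},\qquad \Lambda=-2\pi iR .$$

A tangent vector is represented by a covariantly closed 1-form $a$ on $S$ that restricts to $\dot R\,dz/z$ on $\partial S$. The form is

$$\Omega(a,a')=\int_S\langle a\wedge a'\rangle. \tag{1}$$

This is Jeffrey's definition [J1]. Up to normalisation it agrees with the group cohomology formula [J2, end of §5]. The form is closed, holomorphic and compatible with conjugation. It is unchanged when $z$ is replaced by $z/r$ with $0<r<1$, because (1) is invariant under radial diffeomorphisms. Stokes' theorem gives $\iota_\eta\Omega=-d\langle\eta,\Lambda\rangle$ for $\eta\in\mathfrak g$.

Let $P$ be a smooth $G$-bundle on $\Sigma$, framed at $p$. Let $\mathcal E$ be its adjoint bundle, so that $\mathcal E_p=\mathfrak g$. We use the following Hilbert spaces of $\mathcal E$-valued forms.

* $C^0$ consists of the sections $u$ of class $W^{4,2}$ with $u(p)=0$.
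* $C^1$ consists of the forms $x=b+c$, where $c$ is a $(0,1)$-form of class $W^{3,2}$ and $b$ is a $W^{3,2}$ section of $\mathcal E\otimes K_\Sigma(p)$.
* $C^2$ consists of the $W^{2,2}$ two-forms with values in $\mathcal E(p)$.

Near $p$ we have $b=M\,dz/z$ with $M\in W^{3,2}$, so $M$ is continuously differentiable. We put $\operatorname{res}x=M(p)$.

A *logarithmic connection* is a smooth connection plus an element of $C^1$, such that the sum is flat on $\Sigma\setminus p$. The group $\mathcal G$ of $W^{4,2}$ gauge transformations equal to $1$ at $p$ acts on these connections and preserves residues. We need the classical Fuchs–Frobenius normal form with parameters.

**Lemma 1.** *A logarithmic connection with small residue $R$ has a unique frame over $\Delta$, extending the framing, in which it equals $d+R\,dz/z$. In a holomorphic or smooth family of connections, this frame varies holomorphically or smoothly in $W^{4,2}$.*

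*Proof.* The $(0,1)$-part of the connection defines a holomorphic bundle, which is trivial on a disc slightly larger than $\Delta$. Since $\bar\partial$ has a right inverse on a disc, the implicit function theorem gives holomorphic frames with the required local dependence on parameters. In such a frame, normalised at $p$, the connection is $d+M(z)dz/z$ with $M$ holomorphic and $M(0)=R$.

We must solve $k^{-1}Mk+k^{-1}zk'=R$ with $k$ holomorphic and $k(0)=1$. At $M=R$, $k=1$, the linearisation acts on the $m$-th Taylor coefficient by $m+\operatorname{ad}R$, $m\ge1$, and is invertible. After rescaling $z$, the function $M$ is as close to $R$ as we wish. So the implicit function theorem gives a solution on a small disc, with the required dependence on parameters. Parallel transport extends it to $\Delta$.

If $k$ is the ratio of two such frames, the leading Taylor coefficient of $\log k$ is killed by some $m+\operatorname{ad}R$ with $m\geq1$. Hence $k=1$. ∎

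Restricting a connection $\nabla$ to $S$, and this *normal frame* to $\partial S$, defines a point $\operatorname{mon}(\nabla)\in Y$. Conversely, for $y\in Y$ we can glue in $(\Delta\times G,\ d+R\,dz/z)$. This gives a framed holomorphic bundle with logarithmic connection $(P_y,\nabla_y)$, depending holomorphically on $y$. The two constructions are inverse on isomorphism classes.

If $R=0$, then $\nabla$ is nonsingular and $\operatorname{mon}(\nabla)=(h,0)$, where $h$ is its holonomy at $p$.

**Lemma 2.** *For a smooth family of logarithmic connections with small residues, and two of its variations $a,a'$,*

$$(\operatorname{mon}^*\Omega)(a,a')=\int_\Sigma\langle a\wedge a'\rangle. \tag{2}$$

*Proof.* The integrand is $O(1/|z|)$, so the integral converges. For $u\in C^0$,

$$\int_\Sigma\langle\nabla u\wedge a'\rangle=-\lim_{\varepsilon\to0}\oint_{|z|=\varepsilon}\langle u,a'\rangle=0.$$

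Hence both sides of (2) are unchanged by parameter-dependent gauge transformations in $\mathcal G$. Locally in the parameters we may therefore assume that the normal frame is constant. Then $a$ and $a'$ are multiples of $dz/z$ on $\Delta$. The integral over $\Delta$ vanishes, and the integral over $S$ is (1). ∎

## 3. Proof of Theorem A

For $y\in Y$ put $W_y=H^0(\Sigma,\operatorname{ad}P_y\otimes K_\Sigma(p))$. Let $F_y\subset T_yY$ be the image of the derivative at $0$ of the map $W_y\ni\phi\mapsto\operatorname{mon}(\nabla_y+\phi)$. Elements of $W_y$ have type $(1,0)$, so $F_y$ is isotropic by (2).

**Positivity.** Let $y\in X$, so that $T_yY=T_yX\otimes\mathbb C$. The connection $\nabla=\nabla_y$ is unitary on $S$, and $\operatorname{ad}R$ is Hermitian of norm less than $1$.

Expand $\phi\in W_y$ on $\Delta$ as $\sum_{m\ge0}\phi_mz^m\,dz/z$, and put

$$u=\sum_{m\ge1}u_mz^m,\qquad u_m=(m+\operatorname{ad}R)^{-1}\phi_m .$$

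Extend $u$ smoothly over $\Sigma$. Then $\phi-\nabla u=\phi_0\,dz/z$ on $\Delta$. So the tangent vector defined by $\phi$ is represented by $a=\phi-\nabla u$ on $S$. By Stokes' theorem,

$$\int_S\langle\phi\wedge\bar\phi\rangle=\Omega(a,\bar a)+\int_{\partial S}\big(\langle u,\bar a\rangle-\langle a,\bar u\rangle+\langle u,\overline{\nabla u}\rangle\big).$$

The first two boundary terms vanish, because on the circle $a$ is a constant multiple of $d\theta$ and $u$ has mean zero. Since $\partial S$ runs clockwise, the third term is $2\pi i\sum_{m\ge1}\langle u_m,\bar\phi_m\rangle$. Therefore

$$i\,\Omega(a,\bar a)=\|\phi\|^2_{L^2(S)}+2\pi\sum_{m\ge1}\big\langle(m+\operatorname{ad}R)^{-1}\phi_m,\bar\phi_m\big\rangle. \tag{3}$$

The right side is positive for $\phi\ne0$. So $W_y\to F_y$ is injective. As $F_y$ is isotropic, we also get $F_y\cap\bar F_y=0$, and hence $\dim W_y\le n$.

By Riemann–Roch, $\operatorname{ad}P_y\otimes K_\Sigma(p)$ has Euler characteristic $n$. Thus its $H^1$ vanishes, $\dim F_y=n$, and $T_yX\otimes\mathbb C=F_y\oplus\bar F_y$. Define $T_y^{0,1}X=F_y$. Isotropy and (3) say that $\omega$ is a positive $(1,1)$-form for this $K$-invariant almost complex structure.

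**Integrability.** Since $H^1$ vanishes along $X$, the spaces $W_y$ form a holomorphic vector bundle on a neighbourhood of $X$ in $Y$. So $F$ is a holomorphic subbundle of $TY$ near $X$.

If $y'=\operatorname{mon}(\nabla_y+\phi)$, then $(P_{y'},\nabla_{y'})\cong(P_y,\nabla_y+\phi)$. Hence $\phi\mapsto\operatorname{mon}(\nabla_y+\phi)$ parametrises an integral manifold of $F$ through $y$, and $F$ is involutive. Restricting holomorphic vector fields on $Y$ to complex vector fields on $X$ preserves brackets. So $T^{0,1}X$ is involutive, and $(X,\omega)$ is Kähler.

**Reductions.** Let $\mathcal O$ be the orbit of $\Lambda$, with the invariant Kähler structure whose moment map is minus the inclusion. The reduction at $\mathcal O$ is the reduction of $X\times\mathcal O$ at $0$.

A complexified orbit direction in $X$ is $a=\nabla u$ with $u|_{\partial S}=\eta$ constant. It has $\dot R=[R,\eta]$, and Stokes' theorem gives $i\Omega(a,\bar a)=-2\pi\langle\eta,\overline{[R,\eta]}\rangle$. The form on $\mathcal O$ has the opposite sign. So $T^{0,1}\mathcal O$ consists of the vectors with $\dot R\in\mathfrak g_+$, the sum of the positive eigenspaces of $\operatorname{ad}R$.

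The $(0,1)$-vectors of $X\times\mathcal O$ killed by the derivative of the moment map therefore correspond to those $\phi\in W_y$ with $\phi_0\in\mathfrak g_+$. In the flat unitary metric on $\Sigma\setminus p$, a constant section in the $t$-eigenspace of $\operatorname{ad}R$ has norm proportional to $|z|^t$. Since $|t|<1$, these $\phi$ are exactly the $L^2$ holomorphic 1-forms on $\Sigma\setminus p$.

Their cohomology classes form the $(0,1)$-space of the standard complex structure. Taking invariants under the stabiliser gives the same statement for the tangent space of each stratum. The reduced symplectic form is the standard one by [J1]. ∎

**Remark 3.** The form is degenerate at $\|\operatorname{ad}\Lambda\|=2\pi$, so the bound cannot be increased. Indeed, at such a point there is a nonzero parallel section $u$ over $\partial S$ with mean zero. Extend it over $S$. By Stokes' theorem $\nabla u$ is a null vector of (1), and it is a nonzero tangent vector when $h$ has finite stabiliser. In particular, the nondegeneracy statement in [J2, §5] needs the hypothesis, made in [Hu1], that $\exp$ is regular at $\Lambda$.

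## 4. Linear theory at a solution of Hitchin's equations

### 4.1 Solutions

A *solution* on a framed $K$-bundle consists of a unitary connection $A$ and a form $\Phi\in\Omega^{1,0}(\mathcal E)$ such that

$$\nabla^\lambda=d_A+\lambda^{-1}\Phi-\lambda\bar\Phi$$

is flat for all $\lambda\in\mathbb C^*$. Equivalently, $\nabla^1$ is flat and the reduction to $K$ is harmonic. Put $\lambda^\dagger=-1/\bar\lambda$ and $y_\lambda=\operatorname{mon}(\nabla^\lambda)$. Then $\overline{\nabla^{\lambda^\dagger}}=\nabla^\lambda$, and $y_1\in Z$.

**Lemma 4.** *Each point of $Z$ comes from a solution that is unique up to framed isomorphism. The set $Z$ is closed in $Y$. A convergent sequence in $Z$ is eventually represented by a $C^\infty$-convergent sequence of solutions on one framed bundle.*

*Proof.* This is standard, and we recall the argument. The squared distance between two $h$-equivariant harmonic maps is subharmonic on $\Sigma$, hence constant. It vanishes if the maps agree at one point. This gives uniqueness.

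Suppose $(h_i,0)\in Z$ and $h_i\to h$. Equivariant harmonic maps to $G/K$ minimise energy, so comparison with a convergent sequence of equivariant maps bounds their energies. The Bochner inequality and elliptic regularity then bound all their derivatives. Since the base point maps to $eK$, every subsequence has a further subsequence converging to a normalised $h$-equivariant harmonic map. By uniqueness the whole sequence converges. ∎

Fix a solution. Put

$$D''=\bar\partial_A+\Phi,\qquad D'=\partial_A-\bar\Phi,\qquad D_\lambda=D''+\lambda D'.$$

We use the Hodge theory of harmonic bundles [S1, §§1–2]. The operators $D'$ and $D''$ anticommute and have square zero. They have the same Laplacian $\Box$, and $D'$ anticommutes with $D''^*$.

Let $\mathcal H^i$ be the spaces of harmonic forms, $\Pi$ the harmonic projection, and $T=D''^*\Box^{-1}(1-\Pi)$. The operator $T$ has order $-1$, and on currents

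$$1=\Pi+D_\lambda T+TD_\lambda\qquad\text{for all }\lambda\in\mathbb C. \tag{4}$$

On sections, $L=iD''D'$ equals $\Box$ times the area form. It is real and symmetric, and $\int\langle Lu,\bar u\rangle=\|D'u\|^2$.

Elements of $\mathcal H^0$ are $A$-parallel. So evaluation at $p$ embeds $\mathcal H^0$ as a conjugation-invariant subspace $\mathfrak h\subset\mathfrak g$. Put $\mathfrak m=\mathfrak h^\perp$. The space $\mathcal H^2$ is $\mathcal H^0$ times the area form, and the Euler characteristic gives

$$\dim\mathcal H^1+2\dim\mathfrak m=2n. \tag{5}$$

For a 1-form $x=b+c$, with $b$ of type $(1,0)$ and $c$ of type $(0,1)$, define

$$a_\lambda(x)=\lambda^{-1}b+c,\qquad jx=\bar c-\bar b .$$

The map $j$ is antilinear, satisfies $j^2=-1$, and preserves $\mathcal H^1$. Direct computation gives, for sections $u$,

$$a_\lambda(D_\lambda u)=\nabla^\lambda u,\qquad \overline{a_{\lambda^\dagger}(x)}=\lambda\, a_\lambda(jx),\qquad jD'u=-D''\bar u,\qquad \int\langle x\wedge jx\rangle=i\|x\|^2, \tag{6}$$

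$$\langle D_\lambda u\wedge x\rangle+\langle u,D_\lambda x\rangle=d\langle u,b+\lambda c\rangle. \tag{7}$$

### 4.2 The regular part of the Green's function

**Lemma 5.** *For $\xi\in\mathfrak m$ there is a unique section $\Gamma_\xi$ such that*

$$L\Gamma_\xi=-2\pi\xi\,\delta_p,\qquad \Gamma_\xi=\xi\log|z|^2-B\xi+o(1)\quad\text{with }B\xi\in\mathfrak m .$$

*We have $\overline{\Gamma_\xi}=\Gamma_{\bar\xi}$, and $B:\mathfrak m\to\mathfrak m$ is real and symmetric. Given a compact subset of $Z$, after replacing $z$ by $z/r$ with $r$ small, $B$ is positive definite at every point of that subset.*

*Proof.* Extend $\xi$ to $\tilde\xi$ by radial $A$-parallel transport, so that $d_A\tilde\xi$ vanishes at $p$. Put $\ell_\xi=\chi\,\tilde\xi\log|z|^2$, where $\chi$ is a fixed cutoff function equal to $1$ near $p$. Then

$$L\ell_\xi=-2\pi\xi\delta_p+f_\xi,\qquad f_\xi=O(|\log|z||).$$

Since $\xi\perp\mathfrak h$, the form $f_\xi$ pairs to zero with $\mathcal H^0$. So there is a unique $w_\xi\in W^{2,4}$ with $Lw_\xi=-f_\xi$ and $w_\xi(p)\in\mathfrak m$. Put $\Gamma_\xi=\ell_\xi+w_\xi$ and $B\xi=-w_\xi(p)$. Two choices of $\Gamma_\xi$ differ by an element of $\mathcal H^0$ whose value at $p$ lies in $\mathfrak m$, so they agree. Reality follows from uniqueness.

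Pairing $w_\xi$ with $L\Gamma_{\xi'}$ gives

$$2\pi\langle B\xi,\xi'\rangle=\int\langle Lw_\xi,\Gamma_{\xi'}\rangle=-\int\langle f_\xi,\ell_{\xi'}\rangle+\int\langle Lw_\xi,w_{\xi'}\rangle .$$

The last integral is symmetric in $\xi,\xi'$. So is the preceding one, by Green's formula outside a small circle: the boundary terms cancel because $\tilde\xi$ and $\tilde\xi'$ are radially parallel.

Taking $\xi'=\bar\xi$ and discarding the last, nonnegative, term gives $B\ge-C$. The constant $C$ depends only on bounds for finitely many derivatives of $(A,\Phi)$. By Lemma 4 it is uniform on compact subsets of $Z$, even where $\dim\mathfrak m$ jumps. Finally, replacing $z$ by $z/r$ replaces $B$ by $B+\log r^{-2}$. ∎

From now on $z$ is chosen so that $B>0$ on the closure of $Z_U$, and our solution represents a point of $Z_U$.

### 4.3 Coordinates on the deformation space

Let $x\in C^1$ be a *cocycle*, meaning that $D_\lambda x=0$ on $\Sigma\setminus p$. Put $\xi=\operatorname{res}x$. By (7), $D_\lambda x=2\pi i\,\xi\delta_p$ as a current. Pairing with $\mathcal H^0$ shows that $\xi\in\mathfrak m$.

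We also have $D_\lambda D'\Gamma_\xi=2\pi i\,\xi\delta_p$. So $x-D'\Gamma_\xi$ is $D_\lambda$-closed, and it lies in $L^4$. By (4) there is a unique decomposition

$$x=\alpha+D'\Gamma_\xi+D_\lambda u,\qquad \alpha\in\mathcal H^1,\quad u\in W^{1,4},\quad \eta:=u(p)\in\mathfrak m. \tag{8}$$

Here $\alpha=\Pi(x-D'\Gamma_\xi)$, and $\eta$ is the $\mathfrak m$-component of $T(x-D'\Gamma_\xi)(p)$.

These formulas do not involve $\lambda$. They define a bounded linear map $x\mapsto(\alpha,\xi,\eta)$ on $\{x\in C^1:\operatorname{res}x\in\mathfrak m\}$. Fix a bounded linear extension of it to $C^1$. Put

$$V=\mathcal H^1\oplus\mathfrak m\oplus\mathfrak m,\qquad \kappa_\lambda(x)=(\alpha,\zeta,\eta)\in V,\qquad \zeta=B\xi-\lambda\eta .$$

By (5), $\dim V=2n$. On $V$ define

$$j(\alpha,\zeta,\eta)=(j\alpha,-\bar\eta,\bar\zeta),$$

$$\varpi(v,v')=\int\langle\alpha\wedge\alpha'\rangle+2\pi i\big(\langle B^{-1}\zeta,\eta'\rangle-\langle\eta,B^{-1}\zeta'\rangle\big).$$

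Then $j^2=-1$. The form $H(v,v')=-i\varpi(v,jv')$ is Hermitian and positive definite, because

$$H(v,v)=\|\alpha\|^2+2\pi\langle B^{-1}\zeta,\bar\zeta\rangle+2\pi\langle B^{-1}\eta,\bar\eta\rangle. \tag{9}$$

**Proposition 6.**

*(a) For every $\lambda\in\mathbb C$ the following sequence is exact, where derivatives are taken on $\Sigma\setminus p$:*

$$0\to C^0\xrightarrow{\ D_\lambda\ }C^1\xrightarrow{(D_\lambda,\kappa_\lambda)}C^2\oplus V\to0 .$$

*(b) For cocycles $x,x'$ we have $\int\langle x\wedge x'\rangle=\varpi(\kappa_\lambda x,\kappa_\lambda x')$.*

*(c) For $\lambda\ne0$, the formula $\theta_\lambda(\kappa_\lambda x)=d\operatorname{mon}(a_\lambda x)$, for cocycles $x$, defines an isomorphism $\theta_\lambda:V\to T_{y_\lambda}Y$. It satisfies*

$$\overline{\theta_{\lambda^\dagger}(v)}=\theta_\lambda(\lambda\, jv). \tag{10}$$

*Proof.* (a) If $u\in C^0$ and $D_\lambda u=0$, then $u\in\mathcal H^0$ by (4), so $u=0$. By uniqueness in (8), $\kappa_\lambda D_\lambda u=0$ for all $u\in C^0$. Conversely, a cocycle with $\kappa_\lambda x=0$ has $\alpha=\xi=\eta=0$, since $B$ is invertible. So $x=D_\lambda u$ with $u(p)=0$. The $(0,1)$-part of this equation and elliptic regularity give $u\in C^0$.

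For surjectivity, take $w\in C^2$ and $\xi\in\mathfrak g$. On $(1,0)$-forms, $D_\lambda$ is a Cauchy–Riemann operator. Solving locally and cutting off, we find a $(1,0)$-form $b\in C^1$ with residue $\xi$ such that $w-D_\lambda b$ vanishes near $p$. For $u\in\mathcal H^0$, (7) gives

$$\int\langle u,w-D_\lambda b\rangle=\int\langle u,w\rangle+2\pi i\langle u(p),\xi\rangle .$$

Since $\mathcal H^0$ embeds in $\mathfrak g$, we can choose $\xi$ so that this vanishes for all $u$. Then (4) shows that $w=D_\lambda\big(b+T(w-D_\lambda b)\big)$.

When $w=0$, every $\xi\in\mathfrak m$ is allowed. So every $\xi\in\mathfrak m$ is the residue of a cocycle. Adding harmonic forms, and forms $D_\lambda u$ with $u$ smooth, we obtain arbitrary $\alpha$ and $\eta$.

(b) Suppose $x'\in L^{4/3}$ and $D_\lambda x'=2\pi i\xi'\delta_p$. By (7) and density,

$$\int\langle D_\lambda u\wedge x'\rangle=-2\pi i\langle u(p),\xi'\rangle\qquad\text{for all }u\in W^{1,4}.$$

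Next let $e$ be either a harmonic 1-form or $D'\Gamma_{\xi'}$. Then $D'e=0$, so $\langle D'\Gamma_\xi\wedge e\rangle=d\langle\Gamma_\xi,e^{0,1}\rangle$ away from $p$. Its integral vanishes, because $\langle\Gamma_\xi,e^{0,1}\rangle=O(\log^2|z|)$.

Substituting (8) for both cocycles now gives

$$\int\langle x\wedge x'\rangle=\int\langle\alpha\wedge\alpha'\rangle+2\pi i\big(\langle\xi,\eta'\rangle-\langle\eta,\xi'\rangle\big).$$

Put $\xi=B^{-1}(\zeta+\lambda\eta)$, and likewise for $\xi'$. The terms containing $\lambda$ cancel because $B$ is symmetric.

(c) The map $\theta_\lambda$ is well defined by (a) and gauge invariance. By (2) and (b), $\theta_\lambda^*\Omega=\lambda^{-1}\varpi$, which is nondegenerate. So $\theta_\lambda$ is injective, and it is an isomorphism by dimension.

To prove (10) we describe $d\operatorname{mon}$ by periods. Let $a$ be a $\nabla^\lambda$-closed form on $\Sigma\setminus p$. Suppose that it has a primitive $\varphi$ on the universal cover such that

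$$\varphi=\rho\log z+o(1)\quad\text{along the ray, for some }\rho\in\mathfrak g,$$

with $\log z$ real. Such a primitive is unique, since a nonzero parallel section has a nonzero limit at $p$. Its periods $\gamma\mapsto\gamma^*\varphi-\varphi$ form a group cocycle of the free group $\pi_1(\Sigma\setminus p)$. This cocycle is a tangent vector to $G^{2g}$, and hence defines a vector $[a]\in T_{y_\lambda}Y$. The map $a\mapsto[a]$ is linear and has three properties.

* *If $a$ is a variation of logarithmic connections, then $[a]=d\operatorname{mon}(a)$.* To see this, let $e_t$ be the normal frames. The holonomy is computed in the parallel frame $\psi_t=e_tz^{-R_t}$. The section $\varphi=-\dot\psi\psi^{-1}$ satisfies $\nabla^\lambda\varphi=a$ and $\varphi=\dot R\log z+o(1)$. Its periods give the variation of the holonomy. (This fixes the sign in the identification of cocycles with tangent vectors.)
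* *We have $[\bar a]=\overline{[a]}$, where conjugation exchanges $\lambda$ and $\lambda^\dagger$.* This holds because $\log z$ is real on the ray.
* *If $w$ is single-valued and $w=\rho\log z+\eta+o(1)$ on the ray, then $[\nabla^\lambda w]$ depends only on $\eta$.* Indeed, the normalised primitive is $w$ minus the parallel section with value $\eta$ at $p$. Write $\delta_\lambda\eta$ for this vector.

In the coordinates $(\alpha,\xi,\eta)$ of (8), the map $\theta_\lambda$ is therefore

$$[a_\lambda(\alpha+D'\Gamma_\xi)]+\delta_\lambda\eta .$$

By (6), the conjugate of this expression at $\lambda^\dagger$ is

$$\lambda[a_\lambda(j\alpha-D''\Gamma_{\bar\xi})]+\delta_\lambda\bar\eta .$$

Now $-D''=\lambda D'-D_\lambda$, and the third property gives $[a_\lambda D_\lambda\Gamma_{\bar\xi}]=-\delta_\lambda B\bar\xi$. So conjugation acts by

$$(\alpha,\xi,\eta)\longmapsto(\lambda j\alpha,\ \lambda^2\bar\xi,\ \bar\eta+\lambda B\bar\xi).$$

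At the source, $\zeta=B\xi-\lambda^\dagger\eta$, so $\bar\zeta=B\bar\xi+\lambda^{-1}\bar\eta$. The new $\eta$ is thus $\lambda\bar\zeta$. The new $\zeta$ is $\lambda^2B\bar\xi-\lambda(\bar\eta+\lambda B\bar\xi)=-\lambda\bar\eta$. This is (10). ∎

## 5. Proof of Theorem B

A *disc* is a family of logarithmic connections

$$\nabla(\lambda)=\nabla^\lambda+a_\lambda(x(\lambda)),\qquad 0<|\lambda|<2,$$

where $x:\{|\lambda|<2\}\to C^1$ is bounded and holomorphic. We topologise discs by the supremum norm of $x$. Neither the notion nor the topology depends on the reference solution, and every solution on the same bundle defines a disc.

Let $\mathbb A=\{1/2<|\lambda|<2\}$. A disc close to $\nabla^\lambda$ has small residues on $\mathbb A$, and so has a *monodromy loop* $\gamma=\operatorname{mon}\nabla(\cdot):\mathbb A\to Y$. Call the disc *real* if $\overline{\gamma(\lambda^\dagger)}=\gamma(\lambda)$.

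### Step 1. Real discs near a solution

The curvature of $\nabla^\lambda+a_\lambda(x)$, for $x=b+c$, is $\lambda^{-1}\Theta_\lambda(x)$, where

$$\Theta_\lambda(x)=D_\lambda x+[b\wedge c]\in C^2 .$$

The gauge action is $x\cdot k=k^{-1}D_\lambda k+k^{-1}xk$. Both $\Theta_\lambda$ and the gauge action are holomorphic in $\lambda$, also at $\lambda=0$.

A holomorphic family of surjective operators between Hilbert spaces, parametrised by a domain in $\mathbb C$, has a holomorphic right inverse [Al, Sh]. Let $Q_\lambda:C^2\oplus V\to C^1$ be such a right inverse of $(D_\lambda,\kappa_\lambda)$.

By the implicit function theorem, the equation $\Theta_\lambda(Q_\lambda(w,v))=0$ has a unique small solution $w=w(\lambda,v)$ for $|\lambda|\le3$ and small $v$. It is holomorphic, and $w=O(|v|^2)$. Put $x(\lambda,v)=Q_\lambda(w(\lambda,v),v)$.

By Proposition 6(a), the map $(u,w,v)\mapsto Q_\lambda(w,v)\cdot e^u$ is a local biholomorphism at $0$, uniformly for $|\lambda|\le3$. Hence:

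$(*)$ Every small solution $x$ of $\Theta_\lambda(x)=0$ equals $x(\lambda,v)\cdot e^u$ for unique small $v\in V$ and $u\in C^0$. These depend holomorphically on $(\lambda,x)$.

By Proposition 6(c), the map

$$\sigma_\lambda(v)=\operatorname{mon}\big(\nabla^\lambda+a_\lambda x(\lambda,v)\big),\qquad 1/3\le|\lambda|\le3,$$

is a chart of $Y$ centred at $y_\lambda$, with derivative $\theta_\lambda$ at $0$.

Let $\mathcal A$ be the Banach space of bounded holomorphic maps $\mathbb A\to V$. Laurent expansion gives a topological splitting $\mathcal A=\mathcal A_-\oplus\mathcal A_+$ into negative and nonnegative powers. The formula

$$(\tau v)(\lambda)=\sigma_\lambda^{-1}\Big(\overline{\sigma_{\lambda^\dagger}(v(\lambda^\dagger))}\Big)$$

defines an antiholomorphic involution near $0\in\mathcal A$. By (10), its derivative at $0$ is $(\tau_0v)(\lambda)=\lambda\,jv(\lambda^\dagger)$. Explicitly,

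$$\tau_0(\lambda^mv_m)=(-1)^m\lambda^{1-m}jv_m .$$

The local diffeomorphism $\frac12(1+\tau_0\tau)$ conjugates $\tau$ to $\tau_0$. So $\operatorname{Fix}\tau$ is a real-analytic submanifold with tangent space $\operatorname{Fix}\tau_0$.

Since $\tau_0\mathcal A_-\subset\mathcal A_+$, the projection $\operatorname{Fix}\tau_0\to\mathcal A_-$ has the bounded right inverse $1+\tau_0$. Its kernel is

$$\mathcal A_+\cap\operatorname{Fix}\tau_0=\{v+\lambda jv:\ v\in V\}. \tag{11}$$

Thus $\mathcal A_+\cap\operatorname{Fix}\tau$ is, near $0$, a real-analytic manifold with tangent space (11). The map from it to $Y$ given by $v(\cdot)\mapsto\sigma_1(v(1))$ has derivative $\theta_1\circ(1+j)$. This is invertible, because $(1+j)(1-j)=2$.

Combining this with $(*)$ proves the following.

**Lemma 7.** *There are a neighbourhood $O$ of $y_1$ in $Y$ and a real-analytic family of real discs $\nabla_y(\lambda)$, $y\in O$, with $\nabla_{y_1}(\lambda)=\nabla^\lambda$, whose monodromy loops satisfy $\gamma_y(1)=y$. Every real disc sufficiently close to $\nabla^\lambda$ has monodromy loop $\gamma_y$ for some $y\in O$.*

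### Step 2. The hyperkähler structure

For $\lambda\in\mathbb A$, let $\Omega(\lambda)$ be the pull-back of $\Omega$ under $y\mapsto\gamma_y(\lambda)$. It is a closed complex 2-form on $O$, and $\Omega(1)=\Omega$.

By Lemma 2, the value of $\lambda\Omega(\lambda)$ on two tangent vectors is $\int\langle\dot x(\lambda)\wedge\dot x'(\lambda)\rangle$, where $\dot x,\dot x'$ are the corresponding variations of the disc. This is holomorphic for $|\lambda|<2$. Reality gives $\overline{\Omega(\lambda^\dagger)}=\Omega(\lambda)$. So only the powers $-1,0,1$ of $\lambda$ occur, and

$$\Omega(\lambda)=\omega_1+\tfrac i2\lambda^{-1}(\omega_2+i\omega_3)+\tfrac i2\lambda(\omega_2-i\omega_3) \tag{12}$$

for closed real forms $\omega_1,\omega_2,\omega_3$. In particular $\omega_1+i\omega_2=\Omega$.

Identify $T_{y_1}O$ with $V$ by (11). By Proposition 6(b), at $y_1$ we have

$$\lambda\Omega(\lambda)(v,v')=\varpi(v+\lambda jv,\ v'+\lambda jv').$$

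Comparing coefficients gives $\omega_1=-2\operatorname{Im}H$ and $(\omega_2+i\omega_3)(v,v')=-2H(v,jv')$. Equivalently,

$$\omega_s=\mathsf g(I_s\,\cdot,\cdot)\ \text{ at }y_1,\qquad \mathsf g=2\operatorname{Re}H,\qquad(I_1,I_2,I_3)=(i,j,ij). \tag{13}$$

Shrink $O$ so that all three forms are nondegenerate on it. Regard them as maps $TO\to T^*O$, and define on $O$

$$I_1=\omega_3^{-1}\omega_2,\qquad I_2=\omega_1^{-1}\omega_3,\qquad I_3=\omega_2^{-1}\omega_1,\qquad \mathsf g=-\omega_1I_1 .$$

These agree with (13) at $y_1$.

For $\lambda\in\mathbb A$, the form $\Omega(\lambda)$ is the pull-back of a $(2,0)$-form on a complex manifold of dimension $2n$. So it has rank at most $2n$ on the $4n$-dimensional space $TO\otimes\mathbb C$. The polynomial $\lambda\Omega(\lambda)$ then has rank at most $2n$ for every $\lambda\in\mathbb C$.

Taking $\lambda=0,i,1$, we see that $\omega_2+i\omega_3$, $\omega_1+i\omega_3$ and $\omega_1+i\omega_2$ have kernels of dimension at least $2n$. So each real operator $I_s$ has an eigenspace of dimension at least $2n$ for one of the eigenvalues $\pm i$. By conjugation it has one for the other. Hence $I_s^2=-1$.

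By definition $I_3I_2I_1=1$, so the $I_s$ satisfy the quaternion relations. It follows that $\mathsf gI_s=\omega_s$ for $s=1,2,3$. The transpose of $\mathsf g=-\omega_1\omega_3^{-1}\omega_2$ is $\omega_2\omega_3^{-1}\omega_1=\omega_2I_2^{-1}=\mathsf g$. So $\mathsf g$ is symmetric. By (9) it is positive definite after shrinking $O$.

An almost hyperhermitian structure whose three fundamental forms are closed is hyperkähler [Hi, Lemma 6.8]. So $O$ is hyperkähler. The $(-i)$-eigenspace of $I_3$ is the kernel of $\Omega$, which is $T^{0,1}Y$. Hence $I_3$ is the complex structure of $Y$.

The $\Lambda$-component of $\gamma_y(\lambda)$ is $-2\pi i\lambda^{-1}\operatorname{res}x(\lambda)$, where $x$ describes the disc $\nabla_y$. The argument that gave (12) therefore also gives

$$\Lambda(\gamma_y(\lambda))=\mu_1+\tfrac i2\lambda^{-1}(\mu_2+i\mu_3)+\tfrac i2\lambda(\mu_2-i\mu_3) \tag{14}$$

for real-analytic maps $\mu_s:O\to\mathfrak k$, with $\mu_1+i\mu_2=\Lambda$.

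### Step 3. The zero set of $\mu$

**Lemma 8.** *After shrinking $O$, we have $\mu^{-1}(0)=Z\cap O$. Moreover, every smooth family $y(t)$ in $Z\cap O$ comes from a smooth family of solutions $\nabla_t^\lambda$, of class $W^{3,2}$, with $\gamma_{y(t)}(\lambda)=\operatorname{mon}\nabla_t^\lambda$.*

*Proof.* By Lemma 4, a point $y\in Z$ near $y_1$ comes from a solution near the given one. This solution is a real disc with zero residues. By Lemma 7 its monodromy loop is $\gamma_y$, so $\mu(y)=0$.

Conversely, suppose $\mu(y)=0$. We use a local form of the Birkhoff factorisation of loops (compare [PS]). Write $f^\dagger(\lambda)=\overline{f(\lambda^\dagger)}$.

By (14) and Lemma 1, $\nabla_y(\lambda)$ is nonsingular for $\lambda\in\mathbb A$. Let $\psi(\lambda)$ be its parallel frame on $\widetilde\Sigma$ that extends the framing. Since the disc is real, $\psi$ and $\psi^\dagger$ have the same holonomy. So $\psi=k\psi^\dagger$ for a holomorphic map $k:\mathbb A\to\mathcal G$, and $k^\dagger=k^{-1}$.

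The frame $\psi$ is the normal frame on $\Delta$, and is obtained by parallel transport elsewhere. Hence $k$ varies smoothly in smooth families, and $k\to1$ uniformly on $\mathbb A$ as $y\to y_1$.

Consider the map $u\mapsto\log(e^ue^{-u^\dagger})$ near $0$, between the following real Banach spaces.

* The source consists of bounded holomorphic maps $u:\{|\lambda|<2\}\to C^0$ with $\overline{u(0)}=-u(0)$.
* The target consists of bounded holomorphic maps $w:\mathbb A\to C^0$ with $w^\dagger=-w$.

Its derivative at $0$ is $u\mapsto u-u^\dagger$. This is an isomorphism, with inverse $\sum w_m\lambda^m\mapsto\frac12w_0+\sum_{m>0}w_m\lambda^m$. So for $y$ near $y_1$ we can write $k=f(f^\dagger)^{-1}$, where $f=e^u$ is holomorphic for $|\lambda|<2$ and depends smoothly on $k$.

Now $(f^{-1}\psi)^\dagger=f^{-1}\psi$. Hence the disc $\nabla'=f^{-1}\nabla_yf$ satisfies $\overline{\nabla'(\lambda^\dagger)}=\nabla'(\lambda)$, as an equality of connections.

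Since $\nabla'$ is a disc, its $(1,0)$-part contains only powers $\lambda^m$ with $m\ge-1$, and its $(0,1)$-part only powers with $m\ge0$. The symmetry just obtained exchanges the two parts and reverses the powers. Therefore

$$\nabla'(\lambda)=d_{A'}+\lambda^{-1}\Phi'-\lambda\bar\Phi'$$

with $A'$ unitary. The coefficients are of class $W^{3,2}$ on all of $\Sigma$, because $\nabla'(\lambda)$ is nonsingular for every $\lambda\in\mathbb A$. So $(A',\Phi')$ is a solution, and the associated harmonic map is smooth by elliptic regularity. Since $f(p)=1$, its monodromy loop is $\gamma_y$. In particular $y\in Z$. The construction is smooth in families. ∎

### Step 4. Gluing and equivariance

At each point of $Z_U$, Lemma 7 provides a germ of the map $y\mapsto\gamma_y$. By the uniqueness statements in Lemmas 4 and 7, this germ is independent of the choice of solution and of $Q_\lambda$.

These germs are compatible. Let $y'\in Z_U$ be close to $y_1$. By Lemma 4 it is represented by a solution close to the one at $y_1$. The discs constructed at $y'$, for $y$ close enough to $y'$, are then close to $\nabla^\lambda$. By Lemma 7, their monodromy loops agree with those constructed at $y_1$.

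We thus have a continuous section over $Z_U$ of the sheaf that assigns to an open set $O\subset Y$ the real-analytic maps $O\times\mathbb A\to Y$. A section of a sheaf over a subset of a metrisable space extends to a neighbourhood [Go, II.3.3]. So $y\mapsto\gamma_y$ is defined on an open set $N\supset Z_U$.

Shrink $N$ so that the conclusions of Steps 2 and 3 hold near each of its points, and remove the closed set $Z\setminus Z_U$. Replace $N$ by $\bigcap_{k\in K}kN$, which is open because $K$ is compact. Finally, discard the components that do not meet $Z_U$. Then $N$ is $K$-invariant and hyperkähler, and $\mu^{-1}(0)=Z_U$.

A unitary gauge transformation with value $k\in K$ at $p$ carries solutions to solutions and real discs to real discs. It acts on monodromy by $k$. By uniqueness of the germs, $\gamma_{ky}=k\gamma_y$ for $y$ near $Z_U$. By real-analyticity this holds on all of $N$.

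Hence the forms $\omega_s$ are invariant and $\mu$ is equivariant. Pull back the identity $\iota_\eta\Omega=-d\langle\eta,\Lambda\rangle$ under $y\mapsto\gamma_y(\lambda)$, and compare (12) with (14). This gives $\iota_\eta\omega_s=-d\langle\eta,\mu_s\rangle$ for $\eta\in\mathfrak k$. Assertions 1 and 2 are proved.

### Step 5. The quotient metric

By the theorem of Dancer and Swann [DS], in the form given in [M, Theorem 1.1], the preimage in $\mu^{-1}(0)$ of each orbit-type stratum is a submanifold of $N$ that submerses onto the stratum. The stratum is hyperkähler, and its Kähler forms are characterised by pulling back to the restrictions of the $\omega_s$.

Let $y(t)$ be any smooth family in $Z_U$. By Lemma 8 it comes locally from a smooth family of solutions $(A_t,\Phi_t)$. For a variation of this family put $\alpha=\dot\Phi+\dot A^{0,1}$. Then $\dot\nabla^\lambda=a_\lambda(\alpha+\lambda j\alpha)$, so Lemma 2 gives

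$$\lambda\,\Omega(\lambda)(\dot y,\dot y')=\int_\Sigma\big\langle(\alpha+\lambda j\alpha)\wedge(\alpha'+\lambda j\alpha')\big\rangle .$$

Compare coefficients as in (13). The forms $\omega_1,\omega_2,\omega_3$ pull back to the Kähler forms of the flat metric

$$2\|\alpha\|^2=\|\dot A\|^2+2\|\dot\Phi\|^2$$

on the affine space of pairs $(A,\Phi)$, for the complex structures $i,j,ij$. These are the forms whose reductions define Hitchin's structure [Hi, §6].

Applying this to the preimage of a stratum shows that the two triples of Kähler forms on the stratum agree. A hyperkähler structure is determined by its three Kähler forms. This proves assertion 3 and completes the proof of Theorem B. ∎
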